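\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[utf8]{inputenc}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bp}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\operatorname{Im}}
\def\rmd{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Degeneracy of the $L^p$ range]{The geometry that forces the $L^p$ range of the Bergman projection to degenerate}
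\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Bergman projection to be $L^p$-bounded for some $p\neq2$. The condition compares the Bergman volume with the Euclidean volume on sets of bounded intrinsic size. It applies to all polynomial polyhedra, to their proper holomorphic images, and to all bounded domains with bounded intrinsic geometry. For polyhedra with transversal corners and isolated singularities on the faces, it can be read off from a resolution of singularities. In $\C^2$, the range of such a polyhedron is larger than $\{2\}$ exactly when every singularity is unibranch or an ordinary node.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain, let $\Bp:L^2(\Omega)\to A^2(\Omega)$ be its Bergman projection, and let $K(z)=K_\Omega(z,z)$ be its Bergman kernel on the diagonal. The exponents $p\in(1,\infty)$ for which $\Bp$ is $L^p$-bounded form an interval that is invariant under $p\mapsto p'=p/(p-1)$. This \emph{range} is called \emph{degenerate} if it equals $\{2\}$.

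The range is $(1,\infty)$ on strongly pseudoconvex domains, on pseudoconvex domains of finite type in $\C^2$, and on convex domains of finite type \cite{PS77,NRSW89,MS94}. It can be smaller on other smooth domains \cite{Bar84}. On simply connected planar domains it is governed by a weight condition of B\'ekoll\'e--Bonami type \cite{BB78,Hed02,LS04}. Degenerate ranges were found on domains with exponential cusps \cite{Zey13,CZ16} and on irrational Hartogs triangles \cite{EM17}; see \cite{Zey20} for a survey.

Chen, Krantz and Yuan \cite{CKY20} proved that the range is nondegenerate if $\Omega$ is the image of the polydisk under a rational proper map. They asked what geometry is responsible for degeneracy. Since then, exact ranges have been found for several families of quotient domains \cite{BCEM22,HW24,CM26}. There are also new degenerate Reinhardt domains \cite{Zey26} and a dichotomy for radial weights on the disk \cite{LW26}. These results rest on rotational symmetry or on a formula for the kernel.

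In this article the question is answered for a class of domains that need have neither. The class consists of the domains that can be covered by \emph{cells}, which play the role of the unit balls of an invariant metric (Definition \ref{cells}). It is biholomorphically invariant. It contains every bounded component of the preimage of a product of balls under a polynomial map, and hence all polynomial polyhedra and all bounded domains $\{\sum|g_k|^2<1\}$ with polynomial $g_k$. It contains all bounded proper holomorphic images of these in $\C^n$, rational or not. It also contains the bounded domains with bounded intrinsic geometry in the sense of Zimmer \cite{Zim21}.

The main result (Theorem \ref{main} in \S\ref{S:main}) says that the range is nondegenerate \emph{if and only if}, for some $q>2$, every cell splits into a bounded number of sets $E$ with
\[
\|K^{1/2}\|_{L^q(E)}\,\|K^{1/2}\|_{L^{q'}(E)}\le C.
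\]
The function $K$ is the density of the invariant Bergman volume with respect to the Euclidean volume. So the condition says that on each cell the two volumes are comparable in the sense of Muckenhoupt, after the cell has been cut into boundedly many pieces. No information about the kernel off the diagonal is needed.

This reveals a source of degeneracy that occurs among algebraic domains. A Levi-flat face of a polyhedron is foliated by complex hypersurfaces, and the singularities of these hypersurfaces decide the question (Theorem \ref{poly} in \S\ref{S:poly}). For example, for integers $a,b\ge2$ the domain
\begin{equation}\label{Oab}
\Omega_{a,b}=\{z\in\C^2:\ |z_1|<2,\ |1+z_1^a+z_2^b|<1\}
\end{equation}
is a polynomial covering of the bidisk, and its range is nondegenerate exactly when $\gcd(a,b)=1$ or $a=b=2$. So the theorem of \cite{CKY20} fails when the direction of the covering is reversed. In $\C^n$, an ordinary point of multiplicity $d$ on a face forces degeneracy exactly when $d>n$.

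The necessity of the condition is proved by a compactness argument on each cell. For the sufficiency, the main step is to cut a holomorphic function along the level sets of $\log K$ with an exponentially small error (Proposition \ref{trim}). The local pieces are glued by the Donnelly--Fefferman estimate. Its use to obtain weighted bounds for $\Bp$ goes back to Berndtsson and Charpentier \cite{BC00}, and the definition of cells is modeled on \cite{Zim21}. The application to polyhedra uses the monotonicity argument of Berndtsson and Lempert \cite{BL16}. It is guided by the principle that degenerating volume forms concentrate on faces of a dual complex, for which see \cite{BJ17}.

The local estimates are proved in \S\ref{S:cells} and the main theorem in \S\ref{S:main}. Cells are constructed in \S\ref{S:cover}, where the theorem of \cite{CKY20} is recovered. Polyhedra are treated in \S\ref{S:poly}.

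\section{Analysis on Cells}\label{S:cells}

Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex domain and $\psi=\log K$. The function $\psi$ is smooth and plurisubharmonic (psh). Integrals are taken with respect to Lebesgue measure. Constants implied by $\lesssim$ and $\approx$ never depend on the cell under consideration. We use two classical estimates; for non-smooth weights see \cite{Blo05}.

\begin{theorem}[H\"ormander, Donnelly--Fefferman]\label{dbar}
Let $W\subset\C^n$ be a pseudoconvex open set and let $\Psi$ be psh on $W$. Let $\xi$ be a smooth $\db$-closed $(0,1)$-form with $i\bar\xi\wedge\xi\le H\,i\partial\db\Psi$, where $H\ge0$ is a locally bounded Borel function.
\begin{enumerate}
\item There is a solution of $\db u=\xi$ with $\int|u|^2e^{-\Psi}\le\int He^{-\Psi}$.
\item If $-e^{-\Psi}$ is psh, there is a solution with $\int|u|^2\le C\int H$, where $C$ is an absolute constant.
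\end{enumerate}
\end{theorem}

\begin{definition}\label{cells}
A \emph{cell structure} on $\Omega$ consists of open sets $U_j\Subset\Omega$ (the \emph{cells}), proper holomorphic maps $G_j$ from $U_j$ into the ball $B(0,3)$ of a fixed $\C^N$, a continuous function $\varphi$ on $\Omega$, and a constant $C_0$, subject to the following conditions. Write $U_j(r)=\{z\in U_j:|G_j(z)|<r\}$.
\begin{enumerate}
\item[(a)] The sets $U_j(1)$ cover $\Omega$, and each cell meets at most $C_0$ cells.
\item[(b)] The function $-e^{-\varphi}$ is psh on $\Omega$. On $U_j$, the oscillation of $\varphi$ is at most $C_0$ and $C_0\varphi-|G_j|^2$ is psh.
\item[(c)] $\int_{U_j}K\le C_0$.
\end{enumerate}
\end{definition}

The sets $U_j(r)$ are pseudoconvex. They need not be connected, and the maps $G_j$ may be ramified.

\begin{definition}\label{condA}
Given $q>2$ and $C$, a function $u\ge0$ on a measurable set $E$ is a \emph{block} if $\|u\|_{L^q(E)}\|u\|_{L^{q'}(E)}\le C$. We say that \emph{condition} (A) holds if there are $q>2$, $C$ and $m$ such that every cell is a union of $m$ measurable sets on each of which $K^{1/2}$ is a block.
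\end{definition}

Note that $u$ is a block if, for some number $X>0$,
\begin{equation}\label{test}
\int_E u^p\lesssim X^{p-2}\qquad\text{for } p=q \text{ and } p=q'.
\end{equation}

\begin{lemma}\label{levels}
\begin{enumerate}
\item Condition {\rm(A)} holds if, on each $U_j(1)$, the function $K^{1/2}$ is dominated by a sum of boundedly many blocks (extended by zero), with uniform $q$ and $C$.
\item If {\rm(A)} holds, there are $\alpha>0$ and sets $\Lambda_j\subset\R$ of at most $m$ points such that
\begin{equation}\label{tails}
\int_{U_j}K\,e^{\alpha\dist(\psi,\Lambda_j)}\lesssim1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), divide $U_j(1)$ according to which block is largest, and cover each cell by at most $C_0$ of the sets $U_i(1)$.

For (2), let $E$ be a piece of positive measure, and define $t$ by $\int_EK^{q/2}=e^{(q/2-1)t}$. Then $\int_EK^{q'/2}\lesssim e^{-(1-q'/2)t}$. Put $\alpha=1-q'/2$, which is at most $q/2-1$. Adding the two bounds gives $\int_EKe^{\alpha|\psi-t|}\lesssim1$. Let $\Lambda_j$ consist of these numbers $t$.
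\end{proof}

For the rest of this section we fix a cell and drop the index $j$. We write $\|\cdot\|_{(r)}$ for the norm of $L^2(U(r))$.

\begin{lemma}\label{loc}
If $1\le r<r'\le2$, $g\in A^2(U(r'))$ and $z\in U(r)$, then
\[
|g(z)|\lesssim(r'-r)^{-n-1}K(z)^{1/2}\|g\|_{(r')}.
\]
\end{lemma}

\begin{proof}
Put $c=\inf_U\varphi$ and $\varphi_1=\max(-e^{(c-\varphi)/2},-2)$. By (b) we have $i\partial\varphi\wedge\db\varphi\le i\partial\db\varphi$. So $\varphi_1$ is a bounded psh function on $\Omega$, and $i\partial\db\varphi_1\gtrsim i\partial\db|G|^2$ on $U$. Take a cutoff function $\chi_1\in C_0^\infty(B(0,3))$ equal to $1$ on $B(0,5/2)$. For a large constant $C$, the function
\[
\Psi=C\varphi_1+n\chi_1(G)\log|G-G(z)|^2
\]
is psh and uniformly bounded above on $\Omega$, and $i\partial\db\Psi\ge i\partial\db|G|^2$ on $U$.

Take $\chi_2\in C_0^\infty(B(0,r'))$ equal to $1$ on $B(0,(r+r')/2)$, with gradient $\lesssim(r'-r)^{-1}$. Theorem \ref{dbar}(1) gives a solution of $\db u=g\,\db(\chi_2(G))$ on $\Omega$ with
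\[
\int_\Omega|u|^2\lesssim\int_\Omega|u|^2e^{-\Psi}\lesssim(r'-r)^{-2n-2}\|g\|_{(r')}^2.
\]
Since $e^{-\Psi}$ is not integrable near $z$, we have $u(z)=0$. Thus $\chi_2(G)g-u\in A^2(\Omega)$ takes the value $g(z)$ at $z$, and the lemma follows.
\end{proof}

Assume from now on in this section that (A) holds. By Lemma \ref{loc} and \eqref{tails}, every $g\in A^2(U(r'))$ satisfies
\begin{equation}\label{conc}
\|g\one_{\{\dist(\psi,\Lambda)\ge d\}}\|_{(r)}\lesssim(r'-r)^{-n-1}e^{-\alpha d/2}\|g\|_{(r')}.
\end{equation}
For $t\in\R$ and $R>0$, choose $t_-\in[t-2R,t-R]$ and $t_+\in[t+R,t+2R]$ at distance at least $R/(2m)$ from $\Lambda$. Let $\one_{t,R}$ be the indicator function of $\{t_-\le\psi\le t_+\}$. Put
\[
\beta=\frac{\alpha}{80m},\qquad A_t(h,r)=\|e^{-\beta|\psi-t|}h\|_{(r)}.
\]

\begin{proposition}\label{trim}
There is $R_0\ge4$, independent of the cell, with the following property. If $t\in\R$, $R\ge R_0$, $1\le r$, $r+2R^{-2}\le r'\le2$ and $h\in A^2(U(r'))$, then there is $g\in A^2(U(r))$ with
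\[
\|g-\one_{t,R}h\|_{(r)}\le e^{-\beta R}A_t(h,r').
\]
\end{proposition}

\begin{proof}
Fix $t$. Since $\psi$ is bounded on $U$, one can take $g=h$ when $R$ is very large. So it suffices to show that the statement for $2R$ implies the statement for $R$ whenever $R\ge R_0$. Normalize $A_t(h,r')=1$. Put $r_1=r'-R^{-2}/2$ and $r_2=r+R^{-2}/2$, so that $r_1-r_2\ge R^{-2}$.

The statement for $2R$ gives $g_1\in A^2(U(r_1))$ with $\|g_1-\one_{t,2R}h\|_{(r_1)}\le e^{-2\beta R}$. In particular $\|g_1\|_{(r_1)}\le2e^{4\beta R}$. Let $t_\pm$ be the points chosen for $(t,R)$, and let $Z$ be the set where $\psi$ is within $1$ of $t_-$ or $t_+$. By \eqref{conc},
\[
\|g_1\one_Z\|_{(r_2)}\lesssim R^{2n+2}e^{-20\beta R}e^{4\beta R}=:\vartheta.
\]

Take a cutoff function $\chi$ supported in $[t_-,t_+]$, equal to $1$ on $[t_-+1,t_+-1]$, with $|\chi'|\le2$. Put
\[
\gamma(s)=\beta\log(1+e^{s-t_-})+\beta\log(1+e^{s-t_+}).
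\]
This function is convex and increasing, and $\gamma''\gtrsim1$ on the support of $\chi'$. Also $0\le\gamma(s)\le2\beta(|s-t|+R+1)$. Apply Theorem \ref{dbar}(1) on $U(r_2)$ with $\Psi=\gamma(\psi)$. We get $u$ such that $g_2=\chi(\psi)g_1-u$ is holomorphic and $\int|u|^2e^{-\gamma(\psi)}\lesssim\vartheta^2$. Hence
\[
A_t(u,r_2)\lesssim e^{\beta R}\vartheta,\qquad\|\one_{t,2R}u\|_{(r_2)}\lesssim e^{5\beta R}\vartheta.
\]
Since $\one_{t,R}\le\one_{t,2R}$, we also have
\[
\|\chi(\psi)g_1-\one_{t,R}h\|_{(r_2)}\le C\vartheta+e^{-2\beta R}.
\]
Therefore $A_t(g_2,r_2)\le2$ if $R_0$ is large.

The error $u$ may still be large where $\psi$ is far from $t$. To remove this part, apply the statement for $2R$ a second time, now to $g_2$. It gives $g\in A^2(U(r))$ with $\|g-\one_{t,2R}g_2\|_{(r)}\le2e^{-2\beta R}$. As $\one_{t,2R}g_2=\chi(\psi)g_1-\one_{t,2R}u$, we conclude that
\[
\|g-\one_{t,R}h\|_{(r)}\le3e^{-2\beta R}+CR^{2n+2}e^{-11\beta R}.
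\]
This is at most $e^{-\beta R}$ if $R_0$ is large.
\end{proof}

We shall twice use the following \emph{selection principle}. Given at most $m$ points of a metric space and $L>0$, there are $R\in[L,5^mL]$ and a subset with mutual distances greater than $4R$, whose $R$-neighborhood contains the $L$-neighborhood of all the points. To see this, start with $R=L$. As long as two remaining points are within $4R$ of each other, delete one of them and multiply $R$ by $5$.

\begin{proposition}\label{mult}
For every $\eta>0$ there is $\varepsilon>0$, independent of the cell, with the following property. If $\omega:\R\to\R$ is $\varepsilon$-Lipschitz and $h\in A^2(U(2))$, then there is $g\in A^2(U(3/2))$ with
\[
\|g-e^{\omega(\psi)}h\|_{(3/2)}\le\eta\,\|e^{\omega(\psi)}h\|_{(2)}.
\]
\end{proposition}

\begin{proof}
Normalize $\|e^{\omega(\psi)}h\|_{(2)}=1$ and let $\varepsilon\le\beta$. Then $A_t(h,2)\le e^{-\omega(t)}$ for all $t$. Let $g_{t,R}\in A^2(U(7/4))$ be given by Proposition \ref{trim}. Thus
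\begin{equation}\label{gtR}
e^{\omega(t)}\|g_{t,R}-\one_{t,R}h\|_{(7/4)}\le e^{-\beta R},\qquad e^{\omega(t)}\|g_{t,R}\|_{(7/4)}\le2e^{2\beta R}.
\end{equation}
Suppose that $d=\dist(t,\Lambda)\ge4R_0$. Take $R=d/4$ and apply \eqref{conc} to $g_{t,R}$. This gives
\[
e^{\omega(t)}\|h\one_{\{|\psi-t|\le1\}}\|_{(3/2)}\lesssim e^{-\beta R}+e^{2\beta R-\alpha d/2}\lesssim e^{-\beta d/4}.
\]
Summing over integers $t$, we obtain for all large $L$ that
\begin{equation}\label{far}
\|e^{\omega(\psi)}h\one_{\{\dist(\psi,\Lambda)\ge L\}}\|_{(3/2)}\lesssim e^{-\beta L/4}.
\end{equation}

Apply the selection principle to $\Lambda$ and $L$, obtaining $R$ and $\Lambda'\subset\Lambda$. The functions $\one_{t,R}$, $t\in\Lambda'$, have disjoint supports, and these supports cover $\{\dist(\psi,\Lambda)<L\}$. Put $g=\sum_{t\in\Lambda'}e^{\omega(t)}g_{t,R}$. By \eqref{gtR} and \eqref{far},
\[
\|g-e^{\omega(\psi)}h\|_{(3/2)}\le me^{-\beta R}+(e^{2\varepsilon R}-1)+Ce^{-\beta L/4}.
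\]
Since $L\le R\le5^mL$, it remains to choose first $L$ large and then $\varepsilon$ small.
\end{proof}

\section{Main Theorem}\label{S:main}

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with a cell structure. Then $\Bp$ is $L^p(\Omega)$-bounded for some $p\ne2$ if and only if condition {\rm(A)} holds.
\end{theorem}

\begin{proof}[Proof of necessity]
By duality, $\Bp$ is bounded on $L^q$ and $L^{q'}$ for some $q>2$. Put $\theta=1/2-1/q$. Fix a cell $U$ and a small $\eta>0$.

Let $h\in A^2(\Omega)$ have norm at most $1$. Up to a null set, divide $\Omega$ into sets $S_1,S_2,\dots$ with $|S_k|=2^{-k}|\Omega|$, so that the values of $|h|$ on $S_k$ do not exceed its values on $S_{k+1}$. Put $c_k=|S_k|^{1/2}\sup_{S_k}|h|$. Then $c_k^2\le2\int_{S_{k+1}}|h|^2$, so $\sum c_k^2\le2$. Discard the indices with $c_k=0$, and put
\[
a_k=c_k^{-1}h\one_{S_k},\qquad e_k=\Bp a_k.
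\]
Then $h=\sum c_ke_k$. Since $|a_k|\le|S_k|^{-1/2}\one_{S_k}$, we have
\[
\|e_k\|_{L^q}\lesssim|S_k|^{-\theta},\qquad\|e_k\|_{L^{q'}}\lesssim|S_k|^{\theta}.
\]
So each $|e_k|$ is a block, and $\int|e_ke_l|\lesssim2^{-\theta|k-l|}$ by H\"older's inequality.

The $a_k$ are orthogonal and have norm at most $1$. Bessel's inequality therefore gives $\sum|e_k|^2\le K$. By (c), the set $I=\{k:\|e_k\|_{L^2(U)}>\eta\}$ has at most $C_0\eta^{-2}$ elements. For $k,l\notin I$,
\[
\int_U|e_ke_l|\lesssim\min(\eta^2,2^{-\theta|k-l|})\le\eta\,2^{-\theta|k-l|/2}.
\]
It follows that
\begin{equation}\label{approx}
\Big\|h-\sum_{k\in I}c_ke_k\Big\|_{L^2(U)}\lesssim\eta^{1/2}.
\end{equation}

By (c) again, the restriction map $A^2(\Omega)\to L^2(U)$ has squared Hilbert--Schmidt norm at most $C_0$. So the image of the unit ball has an $\eta$-net whose cardinality is bounded in terms of $\eta$ and $C_0$. Apply \eqref{approx} to each member of the net, and let $\mathcal E$ be the collection of all the functions $e_k$, $k\in I$, that arise. Its cardinality is bounded independently of $U$.

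Let $z\in U(1)$. The function $k_z=K(z)^{-1/2}K_\Omega(\cdot,z)$ has norm $1$. So it lies within $C\eta^{1/2}$, in $L^2(U)$, of a combination of members of $\mathcal E$ with coefficients at most $\sqrt2$. Lemma \ref{loc}, applied to the difference, gives
\[
K(z)^{1/2}=k_z(z)\le\sqrt2\sum_{e\in\mathcal E}|e(z)|+C\eta^{1/2}K(z)^{1/2}.
\]
Fix $\eta$ so that the last term can be absorbed. Then (A) follows from Lemma \ref{levels}(1).
\end{proof}

\begin{proof}[Proof of sufficiency]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Call $w=\omega(\psi)+v$ \emph{admissible} if $\omega$ is bounded and $\varepsilon$-Lipschitz, and $v$ is a bounded real Borel function whose oscillation on every cell is at most $\varepsilon$.

\medskip
\emph{Step 1. If $\varepsilon$ is small, then for all admissible $w$ and all $h\in A^2(\Omega)$,}
\begin{equation}\label{gap}
\|(I-\Bp)(e^wh)\|\le\tfrac14\|e^wh\|.
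\end{equation}
Given $\eta$, and for small $\varepsilon$, Proposition \ref{mult} provides $g_j\in A^2(U_j(3/2))$ with
\[
\|g_j-e^wh\|_{L^2(U_j(3/2))}\lesssim(\eta+\varepsilon)\|e^wh\|_{L^2(U_j)}.
\]
Take a cutoff function $\chi\in C_0^\infty(B(0,3/2))$ equal to $1$ on $B(0,1)$, and put $\chi_j=\chi(G_j)/\sum_i\chi(G_i)$. By (a) and (b), this partition of unity satisfies $i\partial\chi_j\wedge\db\chi_j\lesssim i\partial\db\varphi$. The function $g=\sum\chi_jg_j$ satisfies
\[
\|g-e^wh\|\lesssim(\eta+\varepsilon)\|e^wh\|,\qquad\db g=\sum_j(g_j-e^wh)\,\db\chi_j.
\]
By Theorem \ref{dbar}(2) there is $u$ with $\db u=\db g$ and $\|u\|\lesssim(\eta+\varepsilon)\|e^wh\|$. Since $g-u\in A^2(\Omega)$, this proves \eqref{gap} when $\eta$ and $\varepsilon$ are small. We now fix $\varepsilon$.

\medskip
\emph{Step 2. For all admissible $w$ and all $f\in L^2(\Omega)$,}
\begin{equation}\label{weighted}
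\|e^w\Bp f\|\le2\|e^wf\|.
\end{equation}
Put $x=e^w\Bp f$. The operator $h\mapsto\Bp(e^{-w}h)$ is positive and invertible on $A^2(\Omega)$. So there is $y\in e^{-w}A^2(\Omega)$ with $\Bp y=\Bp x$. By \eqref{gap} for $w$ and $-w$, both $(I-\Bp)x$ and $(I-\Bp)y$ have norm at most $\|\Bp x\|/\sqrt{15}$. Since $e^wy\in A^2(\Omega)$,
\[
\tfrac{14}{15}\|\Bp x\|^2\le|\langle x,y\rangle|=|\langle e^wf,y\rangle|\le\tfrac4{\sqrt{15}}\|e^wf\|\,\|\Bp x\|.
\]
As $\|x\|\le\frac4{\sqrt{15}}\|\Bp x\|$, this gives \eqref{weighted}.

\medskip
\emph{Step 3. Summation over the cells.} Divide $\Omega$ into Borel sets $D_j\subset U_j(1)$. For $p>2$ put
\[
[f]_p=\Big(\sum_j\|f\|_{L^2(D_j)}^p\Big)^{1/p},
\]
which is at most $\|f\|$. We claim that if $p$ is close to $2$, then for all bounded $\varepsilon$-Lipschitz $\omega$ and all $f\in L^2(\Omega)$,
\begin{equation}\label{amalgam}
[e^{\omega(\psi)}\Bp f]_p\lesssim[e^{\omega(\psi)}f]_p.
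\end{equation}
Let $a_j$ and $b_j$ be the $L^2(D_j)$ norms of $e^{\omega(\psi)}f$ and $e^{\omega(\psi)}\Bp f$. Let $d(i,j)$ be the distance in the graph in which two cells are joined when they meet. Put $M=\log(2C_0)$ and
\[
B_j=\sup_ib_ie^{-Md(i,j)}.
\]
By (a), at most $C_0^k$ cells lie at distance $k$ from a given one. Hence $\|B\|_{\ell^p}\lesssim\|b\|_{\ell^p}<\infty$.

For $s>0$ put $v=\frac{p-2}2\log(B_j+s)$ on $D_j$. This function is bounded. Its oscillation on a cell is at most $(p-2)M$, which we may assume to be at most $\varepsilon$. Apply \eqref{weighted}, let $s\to0$, and use H\"older's inequality:
\[
\sum b_j^p\le\sum b_j^2B_j^{p-2}\le4\sum a_j^2B_j^{p-2}\lesssim\|a\|_{\ell^p}^2\|b\|_{\ell^p}^{p-2}.
\]
This proves \eqref{amalgam}.

\medskip
\emph{Step 4. Summation over the levels of $K$.} Put $\theta=1/2-1/p$ and $E_k=\{k\le\psi<k+1\}$ for $k\in\Z$. Let $f\in L^p(\Omega)$, and put $f_l=f\one_{E_l}$ and $h_l=\Bp f_l$. By (c) we have $|D_j\cap E_l|\lesssim e^{-l}$. So H\"older's inequality gives
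\[
[f_l]_p\lesssim e^{-\theta l}\|f_l\|_{L^p}.
\]
Apply \eqref{amalgam} with $\omega=0$ and with $\omega(s)=\varepsilon\min(|s-l|,|k-l|)$. We get
\[
[h_l]_p\lesssim[f_l]_p,\qquad[h_l\one_{E_k}]_p\lesssim e^{-\varepsilon|k-l|}[f_l]_p.
\]
By Lemma \ref{loc}, $|h_l|\lesssim e^{k/2}\|h_l\|_{L^2(U_j)}$ on $D_j\cap E_k$. Therefore
\begin{align*}
\int_{E_k}|h_l|^p&\lesssim e^{kp\theta}\sum_j\|h_l\|_{L^2(D_j\cap E_k)}^2\|h_l\|_{L^2(U_j)}^{p-2}\\
&\lesssim e^{kp\theta}[h_l\one_{E_k}]_p^2\,[h_l]_p^{p-2}\lesssim e^{p\theta(k-l)-2\varepsilon|k-l|}\|f_l\|_{L^p}^p.
\end{align*}
Take $p$ so close to $2$ that $c=2\varepsilon/p-\theta>0$. Then
\[
\|\Bp f\|_{L^p(E_k)}\lesssim\sum_le^{-c|k-l|}\|f\|_{L^p(E_l)}.
\]
Young's inequality on $\ell^p(\Z)$ gives $\|\Bp f\|_{L^p}\lesssim\|f\|_{L^p}$.
\end{proof}

\section{Application to Coverings and to Bounded Geometry}\label{S:cover}

\begin{proposition}\label{examples}
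Let $D$ be a product of unit balls, let $F$ be a polynomial map, and let $\Omega_0\subset\C^n$ be a bounded component of $F^{-1}(D)$. Let $\Phi:\Omega_0\to\Omega$ be a proper holomorphic map onto a bounded domain $\Omega\subset\C^n$. Then $\Omega$ is pseudoconvex and has a cell structure.
\end{proposition}

\begin{proof}
Give $D$ its Kobayashi distance $d$. The map $F:\Omega_0\to D$ is proper. We first show that, uniformly over $d$-balls $B$ of radius $1$,
\begin{equation}\label{volume}
\int_{\Omega_0\cap F^{-1}(B)}K_{\Omega_0}\lesssim1.
\end{equation}
For each $a\in D$ there is an invertible affine map $A$ such that $A(D)\supset B(0,3)$ and $A^{-1}(B(0,1))$ contains a $d$-ball of fixed radius about $a$. So it suffices to bound the integral over $\Omega_0\cap\{|G|<1\}$, where $G=A\circ F$.

Let $z$ lie in this set. Multiply the normalized kernel $k_z$ of $\Omega_0$ by a cutoff function of $G$ that equals $1$ for $|G|\le3/2$ and $0$ for $|G|\ge2$, and extend it by zero to $\C^n$. Correct it by Theorem \ref{dbar}(1) on $\C^n$, with the weight $\log(1+|G|^2)+n\log|G-G(z)|^2$. We obtain an entire function $H$ with
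\[
H(z)=K_{\Omega_0}(z)^{1/2},\qquad\int_{\C^n}|H|^2(1+|G|^2)^{-n-1}\lesssim1.
\]
The entire functions for which this integral is finite are polynomials of degree at most $(n+1)\deg F$. They form a Hilbert space of bounded dimension. If $(H_i)$ is an orthonormal basis, we have shown that $K_{\Omega_0}(z)\lesssim\sum|H_i(z)|^2$. Integration gives \eqref{volume}.

Let $\nu$ be the degree of $\Phi$. For $w\in\Omega$ let $\zeta_1(w),\dots,\zeta_\nu(w)$ be the values of $F$ on the fiber $\Phi^{-1}(w)$, counted with multiplicity. Let $\varrho(w,w')$ be the minimum over all orderings of $\max_id(\zeta_i(w),\zeta_i(w'))$. This is a continuous pseudometric on $\Omega$ with relatively compact balls.

Fix $w$, and apply the selection principle with $L=1$ to the points $\zeta_i(w)$. We get disjoint balls of radius $R\le5^\nu$. The number of points $\zeta_i(w')$ in each ball is constant for $\varrho(w,w')<1$. Move the center of each ball to $0$ by an automorphism of $D$, and form all power sums of degree at most $\nu$ in the coordinates of the transformed points of that ball. Together these sums define a holomorphic map $S$ on $\{\varrho(w,\cdot)<1\}$, into a space of bounded dimension.

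Power sums determine an unordered tuple. By compactness, $|S(w')-S(w)|$ is therefore small if and only if $\varrho(w,w')$ is small, uniformly in $w$. Fix $\eta>0$ such that $|S(w')-S(w)|\le3\eta$ implies $\varrho(w,w')<1/2$. Put $G_w=(S-S(w))/\eta$ and $U_w=\{|G_w|<3\}$. Then $G_w:U_w\to B(0,3)$ is proper, and $U_w(1)$ contains a $\varrho$-ball of fixed radius $c$ about $w$. Let $w$ run through a maximal $c$-separated set. Then (a) holds, because $D$ is homogeneous and its balls are totally bounded.

Let $e^{-\varphi(w)}$ be the geometric mean of the numbers $1-|\zeta|^2$, where $\zeta$ runs through the components of all the $\zeta_i(w)$ in the factors of $D$. A geometric mean of positive plurisuperharmonic functions is plurisuperharmonic. So $-e^{-\varphi}$ is psh off the critical values of $\Phi$, and by continuity it is psh everywhere. In particular $\varphi$ is a psh exhaustion of $\Omega$. The form $i\partial\db\varphi$ is comparable to the sum of the pull-backs of the Bergman metric of $D$ by the $\zeta_i$. This gives (b). Finally, $(K_\Omega\circ\Phi)|J_\C\Phi|^2\le\nu K_{\Omega_0}$, where $J_\C\Phi$ is the Jacobian determinant. So (c) follows from \eqref{volume}.
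\end{proof}

\begin{remark}
The theorem of \cite{CKY20} is a case in which (A) holds with $m=1$. Let $\Phi:\D^n\to\Omega$ be rational and proper. A cell $U$ lies in the image of a Kobayashi ball $B$ of radius $1$. After composing $\Phi$ with an automorphism, $B$ is centered at $0$, and $J=J_\C\Phi$ is a quotient of polynomials of bounded degree. Since $K\circ\Phi\lesssim|J|^{-2}$ on $B$,
\[
\|K^{1/2}\|_{L^q(U)}\|K^{1/2}\|_{L^{q'}(U)}\lesssim\Big(\int_B|J|^{2-q}\Big)^{1/q}\Big(\int_B|J|^{2-q'}\Big)^{1/q'}.
\]
The right side is unchanged when $J$ is multiplied by a constant. It is bounded for $q$ near $2$, because small negative powers of normalized polynomials of bounded degree have uniformly bounded integrals over $B$.
\end{remark}

A domain has \emph{bounded intrinsic geometry} \cite{Zim21} if it has a complete K\"ahler metric with bounded curvature and positive injectivity radius, together with a $C^2$ function of bounded gradient whose Levi form is comparable to the metric. Bounded convex domains and their biholomorphic images are examples. Zimmer proves that such a domain is pseudoconvex, and that every point is the center of a holomorphic embedding of the unit ball that is bi-Lipschitz for this metric, with uniform constants. The behavior of $\log K$ on these domains is also studied in \cite{Zim21b}.

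\begin{corollary}\label{BIG}
A bounded domain with bounded intrinsic geometry has nondegenerate range if and only if $\log K$ has uniformly bounded oscillation on metric balls of radius $1$. In particular, if $\Phi:\D^n\to\Omega$ is biholomorphic and $\Omega$ is bounded, then the range of $\Omega$ is nondegenerate if and only if $\log J_\C\Phi$ is a Bloch function.
\end{corollary}

\begin{proof}
Take embeddings $\Phi_j$ as above, centered at a separated net so fine that the sets $\Phi_j(B(0,1/12))$ cover $\Omega$. Put $U_j=\Phi_j(B(0,1/2))$ and $G_j=6\Phi_j^{-1}$. Let $\varphi$ be a small multiple of the given function. This is a cell structure: (a) follows from volume comparison, (b) is immediate, and (c) follows from $(K\circ\Phi_j)|J_\C\Phi_j|^2\le K_{B(0,1)}$. If $\log K$ has bounded oscillation on the cells, then (A) holds with $m=1$ by (c).

Conversely, assume (A), and let $u=-\log|J_\C\Phi_j|^2$, a harmonic function. By Lemma \ref{loc}, applied to $J_\C\Phi_j^{-1}$, we have $K\circ\Phi_j\approx e^u$ on $B=B(0,1/6)$. So \eqref{tails} gives $\int_Be^{\alpha\dist(u,\Lambda_j)}\lesssim1$.

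Let $M$ be the maximum of $\dist(x,\partial B)^2|\nabla u(x)|$ over $B$. Suppose that $M>0$ is attained at $x$, and put $s=\dist(x,\partial B)$. Then $|\nabla u|\le4M/s^2$ on $B(x,s/2)$. By interior estimates, the derivative of $u$ in the direction of $\nabla u(x)$ is at least $M/(2s^2)$ on $B(x,cs)$. Hence $\dist(u,\Lambda_j)\ge c'M/s$ on a fixed proportion of this ball. So $s^{2n}e^{\alpha c'M/s}\lesssim1$, and $M\lesssim1$. Thus $\log K$ has bounded oscillation on each $\Phi_j(B(0,1/12))$, and hence on balls of radius $1$. The last assertion follows from $K\circ\Phi=K_{\D^n}|J_\C\Phi|^{-2}$.
\end{proof}

\section{Application to Polynomial Polyhedra}\label{S:poly}

Let $n\ge2$, let $F=(g_1,\dots,g_N)$ be a polynomial map, and let $\Omega$ be a bounded component of $F^{-1}(\D^N)$. We use the cells of Proposition \ref{examples}, with $\Phi$ the identity. Each cell lies in the preimage of a Kobayashi ball of radius $1$, and each such preimage in $\Omega$ is covered by boundedly many cells.

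Call $g_k$ \emph{active} at $b\in\partial\Omega$ if $|g_k(b)|=1$. The point $b$ is \emph{regular} if the differentials of the active $g_k$ are linearly independent over $\C$ at $b$. It is a \emph{singular point of a face} if exactly one $g_k$ is active and $b$ is an isolated critical point of $g_k$. In that case put
\[
g=-i\log\big(g_k/g_k(b)\big).
\]
Then $g(b)=0$, and $\{g=0\}$ is the complex hypersurface through $b$ in the face. The Milnor fiber of $g$ is connected \cite{Mil68}, so $\Omega$ coincides with $\{\Im g>0\}$ near $b$.

\subsection{Resonant Singularities}
Let $B$ be a small ball about $b$. Let $\pi:Y\to B$ be a resolution, biholomorphic outside $\pi^{-1}(b)$, for which the divisor $\sum\nu_iE_i$ of $g\circ\pi$ has simple normal crossings. The components of the strict transform are included among the $E_i$. For a holomorphic germ $h\not\equiv0$ at $b$ put
\[
a_i=1+\ord_{E_i}J_\C\pi,\qquad\lambda_i(h)=\frac{a_i+\ord_{E_i}(h\circ\pi)}{\nu_i},\qquad\lambda(h)=\min_i\lambda_i(h).
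\]
Thus $|h|^2|g|^{-2t}$ is integrable near $b$ exactly when $t<\lambda(h)$.

\begin{definition}\label{resonant}
The point $b$ is \emph{resonant} if there are a germ $h$ and two components $E_i$, $E_j$ such that
\begin{enumerate}
\item $\lambda_i(h)=\lambda_j(h)=\lambda(h)$;
\item there is a point of $E_i\cap E_j$ near which $h\circ\pi$ has no zeros outside $E_i\cup E_j$;
\item $a_i/\nu_i\ne a_j/\nu_j$.
\end{enumerate}
\end{definition}

By (1) and (2), the $L^2$ mass of $h$ is spread evenly along a long neck of the Milnor fiber. By (3), $|h|$ varies by a large factor along that neck. The following theorem holds for every choice of the resolutions.

\begin{theorem}\label{poly}
If $\partial\Omega$ contains a resonant singular point of a face, then the range is degenerate. If every boundary point is either regular or a non-resonant singular point of a face, then the range is nondegenerate.
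\end{theorem}

\begin{proof}[Proof of the first assertion]
Let $h$, $E_1$, $E_2$ be as in Definition \ref{resonant}, and put $\lambda=\lambda(h)$. Shrink $B$ so that $h$ is holomorphic near $\overline B$. Near a suitable point of $E_1\cap E_2$ there are coordinates $y$ in which
\begin{equation}\label{neck}
g\circ\pi=y_1^{\nu_1}y_2^{\nu_2},\qquad(h\circ\pi)\,J_\C\pi=y_1^{\lambda\nu_1-1}y_2^{\lambda\nu_2-1}v(y),\qquad v(0)\ne0.
\end{equation}
Let $B'\Subset B$ be a smaller ball about $b$, and put $Q_\delta=\{z\in B':|g-i\delta|<\delta/2\}$ for small $\delta>0$. This set is covered by boundedly many cells.

Fix a small $\epsilon>0$ and an integer $M\ge\lambda$. On $\Omega\cap B$ we have $|\delta/(g+i\delta)|\le\min(1,\delta/|g|)$. So $h\cdot(\delta/(g+i\delta))^M$ has norm $\lesssim\delta^{\lambda-\epsilon}$ in $L^2(\Omega\cap B)$. By the standard localization of the Bergman kernel, $K\gtrsim K_{\Omega\cap B}$ on $\Omega\cap B'$. Hence
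\[
K^{1/2}\gtrsim u:=\delta^{\epsilon-\lambda}|h|\qquad\text{on }Q_\delta.
\]

For $0<s<1$, let $N_s$ be the part of $Q_\delta$ that comes from the points of the chart with $\delta^s<|y_1|^{\nu_1}<2\delta^s$. By \eqref{neck}, as $\delta\to0$,
\[
\int_{N_s}u^2\approx\delta^{2\epsilon},\qquad u\approx\delta^{\epsilon-\ell(s)}\ \text{ on }N_s,\qquad\text{where }\ \ell(s)=s\frac{a_1}{\nu_1}+(1-s)\frac{a_2}{\nu_2}.
\]
Suppose that (A) holds. Then $Q_\delta$ is a union of $m'$ sets on which $u$ is a block, where $m'$ and the constants do not depend on $\delta$. Fix $m'+1$ distinct values of $s$. For each $\delta$, one of these sets $E$ contains at least the fraction $1/m'$ of the volume of each of two sets $N_s$ and $N_{s'}$. Hence
\[
1\gtrsim\|u\|_{L^q(E)}\|u\|_{L^{q'}(E)}\gtrsim\delta^{2\epsilon-(1-2/q)|\ell(s)-\ell(s')|}.
\]
By (3), $\ell$ is injective. So for small $\epsilon$ this fails as $\delta\to0$. By Theorem \ref{main}, the range is degenerate.
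\end{proof}

\begin{proof}[Proof of the second assertion]
By Lemma \ref{levels}(1) and compactness, it suffices to find a neighborhood $V$ of each $b\in\overline\Omega$ such that, for all $q>2$ near $2$ and all cells $U$, the function $K^{1/2}$ is dominated on $U\cap V$ by boundedly many blocks. This is clear for $b\in\Omega$.

Near a regular point, the active $g_k$ are part of a coordinate system. On $U\cap V$ we have $1-|g_k|\approx\tau_k$ for some constants $\tau_k$. Inscribed polydisks give $K^{1/2}\lesssim X=\prod\tau_k^{-1}$, and $|U\cap V|\lesssim X^{-2}$. So \eqref{test} applies.

Let $b$ be a non-resonant singular point. We may assume that $|g|\le1$ on $B$. If $U\cap V\ne\emptyset$, take a value $s$ of $g$ on this set, and put $\tau=\Im s$ and $\delta=|s|$. On $U\cap V$,
\begin{equation}\label{thin}
|g-s|\lesssim\tau,\qquad\Im g\approx\tau,\qquad|g|\approx\delta.
\end{equation}
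Put $\rho=C_1\delta$ and $T=\{z\in B:|g|<\rho\}$, where $C_1$ is a large constant. We take $V$ so small that $\rho$ is small.

\medskip
\emph{Step 1. Reduction to $T$.} For $z\in U\cap V$ put $X_t=\{w\in B:|g(w)-g(z)|<t\}$. By Berndtsson's theorem \cite{Ber06}, the logarithm of the Bergman kernel of the slices of a pseudoconvex open set is psh. Applied to $\{(\sigma,w)\in\C\times B:|g(w)-g(z)|<|e^\sigma|\}$, it shows that $\log(t^2K_{X_t}(z))$ is convex in $\log t$. This function is bounded above as $t\to0$, since $\rmd g(z)\ne0$. So it is nondecreasing, as in \cite{BL16}. Since $X_{\Im g(z)}\subset\Omega$ and $T\subset X_{2\rho}$, we get
\begin{equation}\label{tube}
K(z)\lesssim(\delta/\tau)^2K_T(z).
\end{equation}

\medskip
\emph{Step 2. Expansion on the resolution.} Choose finitely many charts $\{|y_i|<1\}$ on $Y$ such that the smaller polydisks $\{|y_i|<1/4\}$ cover $\pi^{-1}(V)$. We arrange that in each chart $g\circ\pi$ is a constant multiple of $y^\nu$ and $|J_\C\pi|\approx|y^{a-1}|$. Here $1=(1,\dots,1)$, and we put $\nu_i=0$ and $a_i=1$ if $\{y_i=0\}$ is not part of the divisor.

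Let $h\in A^2(T)$ have norm $1$. On the complete Reinhardt domain $\{|y_i|<1,\ |g\circ\pi|<\rho\}$, write
\[
(h\circ\pi)\,J_\C\pi=\sum_{\mu\ge a}c_\mu(h)\,y^{\mu-1}.
\]
For each $\mu$ put
\[
\lambda=\min_{\nu_i>0}\frac{\mu_i}{\nu_i},\qquad\gamma=\mu-\lambda\nu\ge0,\qquad I=\{i:\gamma_i=0\},\qquad k=|I|-1.
\]
Let $L$ be the product of the multiplicities of all the components $E_i$. Then $\lambda$ and the $\gamma_i$ lie in $L^{-1}\Z$. Call $I$ \emph{balanced} if $a_i/\nu_i$ is the same for all $i\in I$.

The monomials are orthogonal. Integrate over the set where $\rho/2<|g\circ\pi|<\rho$ and $|y_i|>1/2$ for $i\notin I$. This set has measure $\gtrsim|\log\rho|^k$ with respect to $\prod|y_i|^{-2}\rmd A(y_i)$. Therefore
\begin{equation}\label{good}
|c_\mu(h)|\lesssim C^\lambda\,2^{|\gamma|}\,\rho^{-\lambda}\,|\log\rho|^{-k/2},
\end{equation}
with constants independent of $\mu$. We claim that if $I$ is not balanced, then
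\begin{equation}\label{bad}
|c_\mu(h)|\lesssim|\mu|^{n/2}\,2^\lambda\,\rho^{-\lambda+1/(4L)}.
\end{equation}

Let $\chi$ be a cutoff function supported in $\D$ and equal to $1$ on $\frac12\D$. Apply Theorem \ref{dbar}(1) on $B$ with the weight
\[
\Big(\lambda-\frac1{2L}\Big)\log|g|^2+\frac1{4L}\log\Big(1+\frac{|g|^2}{\rho^2}\Big).
\]
We get $u$ such that $H=\chi(g/\rho)h-u$ is holomorphic on $B$ and
\[
\|H\|_{L^2(B)}\lesssim2^\lambda\rho^{-\lambda+1/(4L)}.
\]
By orthogonality on the unit polydisk, $|c_\mu(H)|\lesssim|\mu|^{n/2}\|H\|_{L^2(B)}$. So \eqref{bad} will follow if $c_\mu(u)=0$.

Near $b$, the function $u=h-H$ is holomorphic and $|u|^2|g|^{-2\lambda+1/L}$ is integrable. Suppose that $c_\mu(u)\ne0$. Then $\lambda(u)>\lambda-1/(2L)$, and since $\lambda(u)\in L^{-1}\Z$ we get $\lambda(u)\ge\lambda$. On the other hand $\lambda_i(u)\le\mu_i/\nu_i=\lambda$ for $i\in I$, so equality holds for these $i$. Choose $i,j\in I$ with $a_i/\nu_i\neq a_j/\nu_j$. The quotient of $(u\circ\pi)J_\C\pi$ by $y_i^{\mu_i-1}y_j^{\mu_j-1}$ is holomorphic. It does not vanish identically on $\{y_i=y_j=0\}$, because $c_\mu(u)\ne0$. Thus $b$ is resonant, a contradiction. This proves \eqref{bad}.

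\medskip
\emph{Step 3. The blocks.} We have $|y^\mu|=|y^\gamma|\,|y^\nu|^\lambda$. If $C_1$ is large, then at points over $U\cap V$ the bounds \eqref{good} and \eqref{bad} give
\[
|c_\mu(h)y^\mu|\lesssim\kappa_I\,|\mu|^{n/2}\,2^{-\lambda}\prod_i(2|y_i|)^{\gamma_i}.
\]
Here $\kappa_I=|\log\delta|^{-k/2}$ if $I$ is balanced, and $\kappa_I=\delta^{1/(4L)}$ otherwise. Note that $\gamma_i\ge1/L$ for $i\notin I$, and that $(\lambda,\gamma)$ determines $\mu$. So these bounds can be summed over $\mu$ when all $|y_i|<1/4$. Taking the supremum over $h$ and using \eqref{tube}, we obtain
\[
K^{1/2}\lesssim\sum_Iu_I,\qquad u_I=\frac\delta\tau\,\kappa_I\,|y^a|^{-1}\prod_{i\notin I}|y_i|^{1/L},
\]
on the part $E$ of $U\cap V$ covered by the smaller polydisk.

It remains to check \eqref{test} for $u_I$ on $E$. The volume element is comparable to $|y^a|^2\prod|y_i|^{-2}\rmd A(y_i)$. We integrate with respect to the measures $|y_i|^{-2}\rmd A(y_i)$, starting with one variable whose index is in $I$. By \eqref{thin}, it ranges over a set of measure $\lesssim(\tau/\delta)^2$. Each of the other $k$ variables with index in $I$ satisfies $\delta\lesssim|y_i|<1$, and so ranges over a set of measure $\lesssim|\log\delta|$.

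If $I$ is balanced, say $a_i=c\nu_i$ on $I$, then $|y^a|\approx\delta^c\prod_{i\notin I}|y_i|^{a_i-c\nu_i}$. For $p$ near $2$, the integrals in the remaining variables converge because of the factors $|y_i|^{p/L}$. Hence
\[
\int_Eu_I^p\lesssim\Big(\frac\delta\tau\,\delta^{-c}\,|\log\delta|^{-k/2}\Big)^{p-2}.
\]
If $I$ is not balanced, we use $|y_i|^{(2-p)a_i}\lesssim\delta^{-C|p-2|}$ for $i\in I$. For $p$ near $2$ this gives
\[
\int_Eu_I^p\lesssim(\delta/\tau)^{p-2}\,\delta^{p/(4L)-C|p-2|}\,|\log\delta|^k\lesssim(\delta/\tau)^{p-2}.
\]
So every $u_I$ is a block. Condition (A) holds, and Theorem \ref{main} applies.
\end{proof}

\subsection{Plane Curves and Ordinary Points}

\begin{proposition}\label{classify}
\begin{enumerate}
\item Let $n=2$, and let $\pi$ be the minimal embedded resolution, or one blow-up in the case of a node. Then $b$ is non-resonant if and only if the germ $\{g=0\}$ is irreducible or an ordinary node.
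\item Let $b$ be an ordinary point of multiplicity $d$, that is, a point whose projectivized tangent cone is smooth. Let $\pi$ be the blow-up of $b$. Then $b$ is resonant if and only if $d>n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). The exceptional divisor $E_0$ has $a_0/\nu_0=n/d$. The components of the strict transform are disjoint and have $a_i=\nu_i=1$. If $d=n$, condition (3) of Definition \ref{resonant} fails. If $d>n$, the $(d-n)$-th power of a generic linear form satisfies all three conditions, with $\lambda(h)=1$. Let $d<n$, and suppose that condition (1) holds. Then $\lambda(h)=l$ is an integer, and $g^{l-1}$ divides $h$. So $\lambda_0(h)\ge l-1+n/d>l$, a contradiction. This proves (2), which includes the case of a node.

Now let $n=2$. Suppose that $g=f_1f_2f_3$, where $f_1$ and $f_2$ define distinct branches and $f_3$ may be a unit, and that $b$ is not a node. Define $h$ by
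\[
\frac hg\,\rmd z_1\wedge\rmd z_2=\frac{\rmd f_1}{f_1}\wedge\frac{\rmd f_2}{f_2}.
\]
Then $h$ is holomorphic. The pull-back of this form to $Y$ has logarithmic poles, so $\lambda(h)\ge1$. Let $E_1$ be the strict transform of $\{f_1=0\}$, and let $E_2$ be the exceptional curve that meets it. The double residue at their intersection is $\pm\ord_{E_2}(f_2\circ\pi)\ne0$. So conditions (1) and (2) hold.

Since $a_1=\nu_1=1$, it remains to see that $a_2<\nu_2$. Suppose we blow up a point that lies on $l$ exceptional curves and at which the strict transform has multiplicity $e\ge1$. The value of $a-\nu$ on the new curve is $2-l-e$ plus the sum of its values on those $l$ curves. Hence $a-\nu\le0$ on all exceptional curves, and $a-\nu<0$ on all of them if $b$ has multiplicity at least $3$. In the remaining case there are two smooth tangent branches. Then $a-\nu<0$ from the second blow-up on, and $E_2$ is the last curve. So $b$ is resonant.

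Finally, suppose that $g$ is irreducible and that $b$ is resonant. Use the coordinates \eqref{neck}, and put $l=\gcd(\nu_1,\nu_2)$. For small $c_1,c_2\ne0$, the circle
\[
\Gamma=\{(c_1\zeta^{\nu_2/l},\,c_2\zeta^{-\nu_1/l}):|\zeta|=1\}
\]
lies in a Milnor fiber $X$. On $\Gamma$, the holomorphic form $h\,\rmd z_1\wedge\rmd z_2/\rmd g$ of $X$ is a nonzero constant multiple of $v\,\rmd\zeta/\zeta$. Its period is nonzero, so $\Gamma\ne0$ in $H_1(X,\R)$. Since $X$ has only one boundary circle, its intersection form is nondegenerate. So some class $x$ has $x\cdot\Gamma\ne0$.

A power of the geometric monodromy is a product of positive powers of Dehn twists about the disjoint circles $\Gamma_i$ that lie over the double points of the divisor, and $\Gamma$ is one of these circles (see \cite{ACa73}). It acts on $H_1(X,\R)$ by a unipotent map $\Theta$ with $x\cdot\Theta x=\pm\sum n_i(x\cdot\Gamma_i)^2$, where all $n_i>0$. This number is nonzero, so $\Theta$ has infinite order. That contradicts L\^e's theorem \cite{Le72} that the homological monodromy of an irreducible plane curve germ has finite order.
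\end{proof}

\begin{corollary}\label{final}
\begin{enumerate}
\item Let $\Omega\subset\C^2$ be a polynomial polyhedron whose boundary points are all regular or singular points of faces. Its range is nondegenerate if and only if, at each singular point, the complex curve in the face is unibranch or has an ordinary node.
\item The domain $\Omega_{a,b}$ of \eqref{Oab} has nondegenerate range if and only if $\gcd(a,b)=1$ or $a=b=2$.
\item For $n,d\ge2$, the domain
\[
\{z\in\C^n:\ |z_k|<3^k\ \text{for }k<n,\ \ |1+z_1^d+\dots+z_n^d|<1\}
\]
has degenerate range if and only if $d>n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) combines Theorem \ref{poly} and Proposition \ref{classify}. The sets in (2) and (3) are cyclic coverings of a polydisk that are totally ramified along $\{z_n=0\}$, so they are connected. In both cases the origin is a singular point of a face.

We check that all other boundary points are regular. At any other non-regular point, the last inequality and at least one of the others are active, and all the inactive coordinates vanish, including $z_n$. In (2) this gives $|1+z_1^a|=1$ with $|z_1|=2$, which is impossible. In (3) it gives $|z_1^d+\dots+z_n^d|>2$, which is also impossible. The curve $z_1^a+z_2^b=0$ has $\gcd(a,b)$ branches, and it is a node only for $a=b=2$. In (3), the origin is an ordinary point of multiplicity $d$.
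\end{proof}

\section{Concluding Remarks}

Within the class of domains with a cell structure, the range degenerates for a single reason: the Bergman volume of the cells fails to concentrate, with exponential tails, at boundedly many values of $\log K$. In Corollary \ref{BIG} this comes from distortion of the Jacobian. In Theorem \ref{poly} it comes from long necks in the Milnor fibers.

Three matters are not settled here. First, we do not treat domains without a cell structure, and we do not know whether every pseudoconvex domain with real-analytic boundary has one. Second, Theorem \ref{main} applies to polyhedra with arbitrary corners and non-isolated singularities, but for these we have not expressed condition (A) in terms of a resolution. Third, the method decides whether the range is degenerate, but it does not locate the endpoints of a nondegenerate range.

\end{document}
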